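\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemmaA}{Lemma A}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\SL}{{\rm SL}_2(\mathbb Z)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[{\bf Conifold angles of moduli spaces of flat tori}]
{The conifold angles of moduli spaces\\ of flat tori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modular curve $Y_1(N)$ parametrizes flat tori with two conical points of angles $2\pi(1\pm\alpha)$, and as such it carries a hyperbolic structure due to Veech. Ghazouani and Pirio proved that this structure extends to a conifold structure on $X_1(N)$, and they computed the angles from a Gau{\ss}-Manin connection.

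We prove their theorem, for every $N\geq 2$ and every real $\alpha\in\,]0,1[$, without any differential equation. The involution exchanging the two conical points inverts the integrand of the periods. It follows that Veech's map is an exponential times a factor with a non-zero limit at the cusp, and the angle is read from the exponent. We also correct the value of the angle at the irregular cusp of $X_1(4)$.

In a last section, we recover the list of algebraic leaves of Veech's foliation, compute the area of $Y_1(N)$ for every $N$ and deduce the volume of $\mathscr M_{1,2}$.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf Previous works}

\subsubsection{}
By the work of Deligne and Mostow \cite{DM} and of Thurston \cite{Thurston}, flat spheres with prescribed conical angles smaller than $2\pi$ form a complex hyperbolic manifold whose metric completion is a conifold. In positive genus, Veech \cite{Veech} showed that the whole linear holonomy has to be prescribed. This defines a foliation of $\mathscr M_{g,n}$, and the geometric structures live on its leaves.

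\subsubsection{}
Consider flat tori with two conical points, of angles $2\pi(1+\alpha)$ and $2\pi(1-\alpha)$, where $0<\alpha<1$. The leaves are then hyperbolic surfaces. Ghazouani and Pirio \cite{GP1} showed that the algebraic ones are the curves $Y_1(N)=\HH/\Gamma_1(N)$ with $N\geq 2$, embedded in $\mathscr M_{1,2}$ by
$$\tau\longmapsto \big(\C/(\Z+\Z\tau),\,[0],\,[1/N]\big).$$
We write $Y_1(N)^\alpha$ for this curve with Veech's hyperbolic structure.

The central result of \cite{GP1}, Theorem 1.11,\footnote{All references to \cite{GP1} are to its arXiv version, where our $\alpha$ is called $\alpha_1$.} describes $Y_1(N)^\alpha$ near the cusps. Its proof has four steps. Veech's map is expressed by integrals over twisted cycles. The Gau{\ss}-Manin connection computed by Mano and Watanabe \cite{Mano1,MW} gives a second order differential equation for these integrals. This equation is shown to be Fuchsian and its exponents are computed. Finally, Frobenius' theory gives a normal form, once a logarithmic case has been excluded. For rational $\alpha$, there is also an approach by surgeries on flat surfaces \cite{GP2}.

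\subsection{\bf Results}

\subsubsection{}
Our purpose is to give a direct proof of this result.

\begin{thm}\label{T:Main}
Let $\alpha\in\,]0,1[$ and $N\geq 2$.
\begin{enumerate}
\item The hyperbolic structure of $Y_1(N)^\alpha$ extends to a conifold structure on $X_1(N)$.
\item Let $\mathfrak c=[a/c]$ be a cusp, with $a,c$ coprime, and let $c'\in\{0,\ldots,N-1\}$ be the residue of $c$ modulo $N$. If $h$ is the width of $\mathfrak c$, the conifold angle at $\mathfrak c$ is
\begin{equation}\label{E:Angle}
\theta_{\mathfrak c}=2\pi\alpha\,h\,\frac{c'}{N}\Big(1-\frac{c'}{N}\Big).
\end{equation}
Explicitly,
\begin{equation}\label{E:AngleGP}
\theta_{\mathfrak c}=2\pi\,\frac{c'(N-c')}{N\gcd(c',N)}\,\alpha ,
\end{equation}
except when $(N,c')=(4,2)$, in which case $\theta_{\mathfrak c}=\pi\alpha/2$.
\end{enumerate}
\end{thm}

A conifold point of angle $0$ is a complete cusp (see the Appendix). Thus the metric completion of $Y_1(N)^\alpha$ is obtained by adding the cusps with $c'\neq0$.

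In \cite{GP1}, formula \eqref{E:AngleGP} is stated without exception, because the irregular cusp $[1/2]$ of $X_1(4)$ is given width $2$ instead of $1$. The exception is necessary. Otherwise the sphere $X_1(4)$ would have angles $0$, $\pi\alpha$ and $3\pi\alpha/2$, hence area $2\pi-5\pi\alpha/2$ by the Gau{\ss}-Bonnet formula, and this is negative for $\alpha>4/5$.

\subsubsection{}
Here is the idea of the proof. Once the cusp is moved to $i\infty$, the conical points are $0$ and $t=r\tau+s$, where $r=c'/N$ and $s$ is a real constant. The flat metric is $|T(u)du|^2$ for a function $T$ such that $T(u)T(t-u)$ does not depend on $u$. When $c'\neq 0$, we integrate $T$ along the horizontal loops through the two conical points. This gives Veech's map in the form
$$
e^{2i\pi\alpha(1-r)t}\cdot\frac{\int_0^1T(u)\,du}{\int_0^1T(u)^{-1}du}\, .
$$
Both integrals have non-zero limits at the cusp, so the angle is $2\pi\alpha\,r(1-r)$ per unit of width. When $c'=0$, the monodromy is visibly a translation, and this forces a complete cusp.

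\subsection{\bf Organization of the paper}
{\bf Section 2} fixes the notations and states the theorem of Veech which defines $Y_1(N)^\alpha$. It is the only result on flat surfaces that we quote, and it says nothing about the ends of the leaves. Veech's map is computed in {\bf Section 3}. Theorem \ref{T:Main} is deduced in {\bf Section 4}, by means of an elementary lemma proved in the {\bf Appendix}.

{\bf Section 5} is not needed for Theorem \ref{T:Main}. It gives short proofs of the results of \cite{GP1} on algebraic leaves and on volumes.

\subsection{\bf Remarks, notes and references}

\subsubsection{}
We borrow two ideas from \cite{GP1}, and reprove what we need of them: the expression of the flat metric by theta functions (Proposition 1.2 there, after Kokotov) and the reduction to the cusp $i\infty$ (\S5.2 there). Degenerations of integrals of theta functions were studied by Mano \cite{Mano2,Mano3}. The computation closest to ours is \cite[\S6.1]{GP1}, where the product expansion is used to identify the limiting flat sphere at one cusp, but not to find the conifold angle. In genus $0$, reading local exponents from the integrals themselves is classical, see \cite[\S9]{DM}.

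\subsubsection{}
Nitsche \cite{Nitsche} proved that any isolated singularity of a conformal hyperbolic metric is a conical point or a cusp. Normal forms are given in \cite{FSX} and in \cite[Appendix A]{GP1}. Our Lemma A is an easy special case, and we use none of these results.

\subsubsection{}
In \S\ref{S:Leaves}, the necessity of the condition is proved as in \cite{GP1}, while the torsion loci used for the converse are well known, see \cite{CC}. Computing the volume of $\mathscr M_{1,2}$ from the curves $Y_1(p)$ is an idea of \cite{GP1}; we justify the passage to the limit by the Schwarz-Pick lemma. For volumes in any genus, with another normalization, see \cite{Sauvaget}.

\section{\bf Notations and preliminary material}

\subsection{\bf Elliptic curves and theta functions}
\begin{itemize}
\item $\HH$ is the upper half-plane and $\DD$ the unit disk. A {\bf round disk} is the image of $\DD$ by a M\"obius map; it carries its Poincar\'e metric, of curvature $-1$;
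\item $e(u)=\exp(2i\pi u)$, and $E_\tau=\C/(\Z+\Z\tau)$ for $\tau\in\HH$;
\item the entire function
$$\Theta(u)=\prod_{k\geq0}\big(1-e(k\tau+u)\big)\big(1-e((k+1)\tau-u)\big)$$
has simple zeros on $\Z+\Z\tau$ and no other zero. Shifting the index gives
\begin{equation}\label{E:Theta}
\Theta(u+1)=\Theta(u),\qquad \Theta(u+\tau)=-e(-u)\,\Theta(u)\,;
\end{equation}
\item for $0<\im u<\im\tau$, we let $L(u)$ be the sum of the principal logarithms of the factors of $\Theta(u)$. It is $1$-periodic in $u$ and in $\tau$.
\end{itemize}

\subsection{\bf Modular curves}
The following facts can be found in \cite{DS}.
\begin{itemize}
\item $\SL$ acts on the row vectors of $(\R/\Z)^2$. It is transitive on those of order $N$, and $\Gamma_1(N)$ is the stabilizer of $(0,1/N)$;
\item for $\gamma\in\SL$, the {\bf width} of the cusp $[\gamma\infty]$ is the least integer $h>0$ such that $\gamma\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)\gamma^{-1}\in\pm\Gamma_1(N)$;
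\item the map $[\gamma\tau]\mapsto e(\tau/h)$, for $\im\tau$ large, is a local coordinate of $X_1(N)$ at this cusp.
\end{itemize}

\subsection{\bf Veech's map}
Let $\Pi$ be the fundamental group of a twice-punctured torus, and consider a marked flat torus with angles $2\pi(1\pm\alpha)$, up to scaling. Analytic continuation along $\ell\in\Pi$ changes a germ $D$ of its developing map into $\rho(\ell)D+\mu(\ell)$. The unitary character $\rho$ is the {\bf linear holonomy}. The {\bf leaves} are the connected components of its level sets in the Teichm\"uller space.

The map $\mu$ is a $1$-cocycle with values in $\C_\rho$. Replacing $D$ by $\lambda D+b$ replaces $\mu$ by $\lambda\mu+b(1-\rho)$. Since $\Pi$ is free of rank $3$ and $\rho\neq1$, the space
$$H^1=Z^1(\Pi,\C_\rho)\big/\C(1-\rho)$$
has dimension $2$. {\bf Veech's map} sends the flat torus to $[\mu]\in\mathbb PH^1$.

\begin{thm*}[Veech \cite{Veech}]
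Each leaf is a complex curve, and Veech's map is a local biholomorphism from it into a round disk $\Delta\subset\mathbb PH^1$, defined by a hermitian form of signature $(1,1)$. The pull-backs to the leaves of the Poincar\'e metrics depend real-analytically on the leaf and are preserved by the pure mapping class group.
\end{thm*}

These pull-backs are, by definition, Veech's hyperbolic structures.

\section{\bf An explicit expression for Veech's map}

We fix $v=(r,s)\in\R^2\setminus\Z^2$ and let $\tau$ vary in $\HH$. We set $t=r\tau+s$ and consider the family $(E_\tau,[0],[t])$, with a continuous marking. The unmarked family only depends on $v$ modulo $\Z^2$, so we assume that $0<r\leq1$.

\subsection{\bf The flat metric}

\subsubsection{}
The meromorphic function
$$G(u)=e\big((r-1)u\big)\,\frac{\Theta(u)}{\Theta(t-u)}$$
has simple zeros over $[0]$, simple poles over $[t]$, and no others. By \eqref{E:Theta},
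$$G(u+1)=e(r)\,G(u)\qquad\mbox{and}\qquad G(u+\tau)=e(-s)\,G(u).$$
Hence $|G|^{2\alpha}|du|^2$ is a flat metric on $E_\tau$, with angles $2\pi(1+\alpha)$ at $[0]$ and $2\pi(1-\alpha)$ at $[t]$. It is the only such conformal metric up to scaling, because the logarithm of the ratio of two of them is bounded and harmonic.

Its linear holonomy is continuous in $\tau$ and takes values in the countable set $e(\alpha(\Z+\Z r+\Z s))$, so it is constant. The family is therefore immersed in a leaf. Veech's map becomes a local biholomorphism $V:\HH\to\Delta$, and we denote by $g_v$ the hyperbolic metric that it induces on $\HH$.

\subsubsection{}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$. Multiplication by $c\tau+d$ is an isomorphism from $E_{\gamma\tau}$ to $E_\tau$ which sends $r\,\gamma\tau+s$ to $(ra+sc)\tau+(rb+sd)$. Since Veech's metric does not depend on the marking, $g_v$ only depends on $v$ modulo $\Z^2$ and
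\begin{equation}\label{E:Equiv}
\gamma^*g_v=g_{v\gamma}\, .
\end{equation}

\subsection{\bf Periods}

\subsubsection{}
The strip $S=\{0<\im u<\im t\}$ contains no zero or pole of $G$ and is preserved by $u\mapsto t-u$. The function
$$T(u)=e\big(\alpha(r-1)u\big)\,\exp\big(\alpha L(u)-\alpha L(t-u)\big)$$
is a determination of $G^\alpha$ on $S$. It visibly satisfies
\begin{equation}\label{E:Sym}
T(u)\,T(t-u)=e\big(\alpha(r-1)t\big).
\end{equation}

A primitive $D$ of $T$ on $S$ is a developing map of the flat metric. As $\alpha<1$, it extends continuously to the closed strip. We call {\bf period} any function of $\tau$ of the form $D(p)-D(p')$ with $p,p'\in\{0,1,t-1,t\}$.

\begin{lemma}\label{L:Periods}
If the ratio of two periods is a non-constant function of $\tau$, then it is the expression of $V$ in a projective coordinate on $\mathbb PH^1$.
\end{lemma}

\begin{proof}
For $p\in\{0,1,t-1,t\}$, let $\ell_p$ be the loop which goes straight from $t/2$ towards $p$, turns once around $p$ and comes back. It varies continuously with $\tau$, so it is a fixed element of $\Pi$. Near $p$, the function $D(u)-D(p)$ is $(u-p)^{1\pm\alpha}$ times a holomorphic function. The holonomy of $\ell_p$ is thus a rotation with center $D(p)$ and multiplier $\rho(\ell_p)=e(\pm\alpha)\neq1$, that is
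$$D(p)=\mu(\ell_p)\big/\big(1-\rho(\ell_p)\big).$$
A period is therefore a linear form in $\mu$, with coefficients independent of $\tau$, and this form vanishes on $1-\rho$. Two such forms which are not proportional are a basis of the dual of $H^1$.
\end{proof}

\subsubsection{}
It remains to choose the two periods well.

\begin{prop}\label{P:Veech}
In a suitable projective coordinate, $V$ is given by a function $f$ with the following property.
\begin{enumerate}
\item If $0<r<1$, then $f(\tau)\,e\big(-\alpha r(1-r)\tau\big)$ tends to a non-zero constant as $\im\tau\to+\infty$, uniformly in $\re\tau$.
\item If $r=1$, then $f(\tau+1)=f(\tau)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $D(t)-D(t-1)=\int_0^1T(t-u)\,du$. By \eqref{E:Sym}, it follows that
\begin{equation}\label{E:f}
f(\tau):=\frac{D(1)-D(0)}{D(t)-D(t-1)}
=e\big(\alpha(1-r)t\big)\,\frac{\int_0^1T(u)\,du}{\int_0^1T(u)^{-1}du}\, .
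\end{equation}
Let $u\in\,]0,1[$ and $q=e(\tau)$. Apart from $1-e(u)$, the factors of $\Theta(u)$ and of $\Theta(t-u)$ differ from $1$ by terms of modulus $|q|^{k+1}$, $|q|^{k+r}$ or $|q|^{k+1-r}$, with $k\geq0$. So $T/T_0\to1$ as $\im\tau\to+\infty$, uniformly in $u$ and $\re\tau$, where
\begin{align*}
T_0(u)&=e\big(\alpha(r-1)u\big)\big(1-e(u)\big)^\alpha\\
&=e\big(\tfrac{\alpha(r-1)}2\big)\cdot(2\sin\pi u)^\alpha\cdot
e\big(\alpha(r-\tfrac12)(u-\tfrac12)\big).
\end{align*}
Both $T_0$ and $T_0^{-1}$ are integrable, since $\alpha<1$. Hence the integrals in \eqref{E:f} tend to $\int_0^1T_0^{\pm1}du$. In the last expression of $T_0$, the first factor is constant, the second is positive and the third has its argument in $]-\pi/2,\pi/2[$. So neither limit vanishes. As $t=r\tau+s$, the function $f$ has the stated behavior. In particular it is not constant, and Lemma \ref{L:Periods} applies.

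\smallskip
(2) Now $T$ is $1$-periodic in $u$, so $A=D(u+1)-D(u)$ does not depend on $u$. On the line $\im u=\im\tau/2$, the function $T$ tends uniformly to $1$ as $\im\tau\to+\infty$. Hence the period $A$ tends to $1$ and is not identically zero. Set
$$f(\tau)=\big(D(t)-D(0)\big)/A .$$
Replacing $\tau$ by $\tau+1$ changes neither $S$ nor $T$, and it replaces $t$ by $t+1$. Thus $f(\tau+1)=f(\tau)+1$, and Lemma \ref{L:Periods} applies again.
\end{proof}

\section{\bf The cusps of $Y_1(N)^\alpha$}

We now prove Theorem \ref{T:Main}.

\subsection{\bf The conifold structure}
By definition, $Y_1(N)^\alpha$ is the quotient of $(\HH,g_{(0,1/N)})$ by $\Gamma_1(N)$. It is a smooth hyperbolic surface, apart from an orbifold point when $N=2$ or $3$. So only the cusps have to be examined.

Let $\mathfrak c=[a/c]$ have width $h$, and choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$. By \eqref{E:Equiv}, we must study the $h$-periodic metric $g_{(c/N,\,d/N)}$ in the coordinate $z=e(\tau/h)$, near $z=0$.

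If $c'\neq0$, we apply Proposition \ref{P:Veech}.(1) with $r=c'/N$, then Lemma A.(1) with $\kappa=\alpha r(1-r)$. We get a conifold point of angle $2\pi\alpha h\,r(1-r)$. If $c'=0$, we apply Proposition \ref{P:Veech}.(2), then Lemma A.(2); here $h=1$, by \S\ref{S:Widths} below. We get a conifold point of angle $0$. This proves the first assertion and formula \eqref{E:Angle}.

\subsection{\bf The widths}\label{S:Widths}
The width is the least $h>0$ such that
$$(c,\,d+hc)\equiv\pm(c,d)\pmod N .$$
With the sign $+$, this means that $N/\gcd(c',N)$ divides $h$. With the sign $-$, it means that $2c\equiv0$ and $hc\equiv-2d$. Then $N$ divides $4c$ and $4d$, hence divides $4$. For $N=2$, the two signs give the same condition. For $N=4$, the sign $-$ occurs exactly when $c'=2$ and $h$ is odd.

Therefore $h=N/\gcd(c',N)$, except that $h=1$ when $(N,c')=(4,2)$. Substituting in \eqref{E:Angle} completes the proof of Theorem \ref{T:Main}. \qed

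\section{\bf Miscellanea}

\subsection{\bf The algebraic leaves}\label{S:Leaves}

\subsubsection{}
In this subsection we allow $n\geq2$ conical points, with angles $2\pi(1+\alpha_i)$. The $\alpha_i>-1$ are not integers and their sum is $0$. We set $\Lambda=\sum_i\Z\alpha_i$.

Let $\mathcal T$ be the space of $(\tau,z_1,\ldots,z_n)\in\HH\times\C^n$ such that $z_1=0$ and the points $[z_i]\in E_\tau$ are distinct. Its quotient by $\SL\ltimes(\Z^2)^{n-1}$ is $\mathscr M_{1,n}$. Define $\xi=(\xi_1,\xi_2):\mathcal T\to\R^2$ by
$$\textstyle\sum_i\alpha_iz_i=\xi_1\tau+\xi_2 .$$
By \eqref{E:Theta}, the multipliers of $e(-\xi_1u)\prod_i\Theta(u-z_i)^{\alpha_i}du$ along $1$ and $\tau$ are $e(-\xi_1)$ and $e(\xi_2)$, up to locally constant factors in $e(\Lambda)$. So this form defines the flat metric, and the leaves are locally the level sets of $\xi$. A non-empty level set is connected, being the complement of a proper analytic subset of $\HH\times\C^{n-2}$.

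For $w\in\xi(\mathcal T)$, let $\mathscr F_w$ be the image of the leaf $\xi^{-1}(w)$ in $\mathscr M_{1,n}$. The group $\SL$ acts on $\xi$ as in \eqref{E:Equiv}, and translating the $z_i$ by lattice vectors adds an arbitrary element of $\Lambda^2$. The preimage of $\mathscr F_w$ in $\mathcal T$ is thus $\xi^{-1}(O)$, where
$$O=w\cdot\SL+\Lambda^2 .$$

\subsubsection{}
Real numbers are {\bf commensurable} if they lie on a common $\mathbb Q$-line. The following is Theorem 1.4 of \cite{GP1}.

\begin{prop}
The leaf $\mathscr F_w$ is algebraic if and only if $\alpha_1,\ldots,\alpha_n,w_1,w_2$ are commensurable. Algebraic leaves exist if and only if the $\alpha_i$ are commensurable.
\end{prop}

\begin{proof}
Assume that $\mathscr F_w$ is algebraic. Starting from a point of $\xi^{-1}(w)$, let $z_2$ alone vary in a small disk. The map $\xi$ sends this disk homeomorphically onto a neighborhood of $w$. The disk meets $\xi^{-1}(O)$ in a countable analytic set, which must be discrete. So $w$ is isolated in $O$. But $O$ contains $(w_1,\,w_2+\Z w_1+\Lambda)$ and $(w_1+\Z w_2+\Lambda,\,w_2)$. Hence the groups $\Z w_1+\Lambda$ and $\Z w_2+\Lambda$ are discrete, which gives commensurability.

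Conversely, rescaling the $\alpha_i$ and $w$ by a common factor does not change the level set, so we may assume that $\Lambda=\Z$ and $w\in\mathbb Q^2$. If $w$ has order $N$ modulo $\Z^2$, then $O$ is the set of all vectors of order $N$ modulo $\Z^2$. So $\mathscr F_w$ is closed, and it is the locus where the point $\sum_i\alpha_i[z_i]$ of $E_\tau$ has order $N$. This is an algebraic condition.

The second assertion follows because $\xi(\mathcal T)$ is open.
\end{proof}

For $n=2$, the algebraic leaves found here are the curves $Y_1(N)$ with $N\geq2$.

\subsection{\bf Volumes}

\subsubsection{}
Let $m_N$ be the index of the image of $\Gamma_1(N)$ in ${\rm PSL}_2(\Z)$. The next formula is given in \cite{GP1} for prime $N$.

\begin{coro}\label{C:Area}
For every $N\geq2$, the area of $Y_1(N)^\alpha$ is $(1-\alpha)\,\pi m_N/3$.
\end{coro}

\begin{proof}
The usual hyperbolic metric of $Y_1(N)$ has area $\pi m_N/3$. It has the same orbifold points as $Y_1(N)^\alpha$, and angle $0$ at every cusp. By the Gau{\ss}-Bonnet formula, the area of $Y_1(N)^\alpha$ is therefore $\pi m_N/3-\sum_{\mathfrak c}\theta_{\mathfrak c}$.

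The $m_N$ cosets $\pm\Gamma_1(N)\gamma$ correspond to the pairs $\pm(r,s)$ of points of order $N$ in $(\R/\Z)^2$, and a cusp of width $h$ is $[\gamma\infty]$ for exactly $h$ cosets. By \eqref{E:Angle}, the sum $\sum\theta_{\mathfrak c}$ is $2\pi\alpha m_N$ times the mean of $r(1-r)$ over the points of order $N$, where $r$ is taken in $[0,1[$.

For any $M\geq1$, the sum of $r(1-r)-1/6$ over all $M$-torsion points is
$$M\sum_{k=0}^{M-1}\frac{k(M-k)}{M^2}-\frac{M^2}6=-\frac16 .$$
This is the contribution of the origin alone. By induction, the sum over the points of order $N$ vanishes for each $N\geq2$. So the mean is $1/6$.
\end{proof}

\subsubsection{}
In the coordinates $(\tau,r,s)$, {\bf Veech's volume form} $\Omega^\alpha$ is the product of the area form of $g_{(r,s)}$ by $dr\wedge ds$. This is the normalization of \cite{GP1}, whose Theorem 1.14 we now recover.

\begin{coro}
One has $\int_{\mathscr M_{1,2}}\Omega^\alpha=\frac\pi6(1-\alpha)$.
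\end{coro}

\begin{proof}
Let $F$ be the standard fundamental domain of ${\rm PSL}_2(\Z)$. For $v\neq0$ in $(\R/\Z)^2$, let $W(v)$ be the area of $F$ for $g_v$. The Schwarz-Pick lemma, applied to $V:\HH\to\Delta$, shows that $g_v$ is at most the Poincar\'e metric of $\HH$. So $W\leq\pi/3$, and $W$ is continuous by dominated convergence. It is thus Riemann integrable.

Up to a null set, $F\times(\R/\Z)^2$ covers $\mathscr M_{1,2}$ twice, so the volume is $\frac12\int W$. For an odd prime $p$, relation \eqref{E:Equiv} shows that the area of $Y_1(p)^\alpha$ is $\frac12\sum W(v)$, the sum being over the non-zero $p$-torsion points. By Corollary \ref{C:Area}, this area is $\frac\pi6(1-\alpha)(p^2-1)$. It remains to divide by $p^2$ and let $p$ tend to infinity.
\end{proof}

\section*{\bf Appendix: recognizing a conifold point}

A conformal hyperbolic metric has a {\bf conifold point of angle} $2\pi\nu>0$ at a puncture if, for some holomorphic coordinate $y$ centered there, it is the pull-back of the metric of $\DD$ by $y^\nu$. It has a {\bf conifold point of angle} $0$ if it is the pull-back of the metric of $\HH$ by $\log(y)/(2i\pi)$.

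\begin{lemmaA}
Let $f$ be a local biholomorphism from $\HH$ into a round disk $\Delta$. Assume that the induced metric is invariant under $\tau\mapsto\tau+h$, with $h>0$, and view it as a metric on the punctured disk with coordinate $z=e(\tau/h)$.
\begin{enumerate}
\item If $\kappa>0$ and $f(\tau)e(-\kappa\tau)$ tends uniformly to a constant $C\neq0$ as $\im\tau\to+\infty$, then $z=0$ is a conifold point of angle $2\pi\kappa h$.
\item If $f(\tau+h)=f(\tau)+1$, then $z=0$ is a conifold point of angle $0$.
\end{enumerate}
\end{lemmaA}

\begin{proof}
The maps $f(\tau+h)$ and $f(\tau)$ induce the same metric. Hence $f(\tau+h)=M(f(\tau))$ for a M\"obius automorphism $M$ of $\Delta$.

\smallskip
(1) Along the line $\re\tau=x$, the function $f$ tends to $0$ tangentially to the half-line $\R_+\,Ce(\kappa x)$. So $0$ is approached from within $\Delta$ in every direction, and it must be an interior point of $\Delta$. Composing $f$ with a M\"obius map fixing $0$ only changes $C$, so we may assume that $\Delta=\DD$.

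Letting $\im\tau\to+\infty$ gives $M(0)=0$ and $M'(0)=\lim f(\tau+h)/f(\tau)=e(\kappa h)$. Thus $M$ is the multiplication by $e(\kappa h)$, and $f(\tau)e(-\kappa\tau)$ is a holomorphic function $\varphi$ of $z$. It extends by $\varphi(0)=C$. Then $y=z\,\varphi(z)^{1/(\kappa h)}$ is a local coordinate, and $f=y^{\kappa h}$.

\smallskip
(2) Here $M$ is the translation by $1$, so $\Delta$ is bounded by a horizontal line. After adding a constant to $f$, we have $\Delta=\varepsilon\HH$ with $\varepsilon=\pm1$. Then $y=e(\varepsilon f)$ is a holomorphic function of $z$ with $0<|y|<1$, so it extends across $z=0$. Its order of vanishing there is
$$\frac1{2i\pi}\oint\frac{dy}y=\varepsilon\big(f(\tau+h)-f(\tau)\big)=\varepsilon .$$
This forces $\varepsilon=1$. Hence $y$ is a local coordinate, and $f=\log(y)/(2i\pi)$.
\end{proof}

\end{document}
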